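\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Main Theorem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Id}{Id}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\fat}{\mathcal{F}}
\newcommand{\jul}{\mathcal{J}}

\begin{document}

\title[Connectivity of Julia sets of Newton maps: An elementary proof]{Connectivity of Julia sets of Newton maps:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the known theorem that the Newton map of a polynomial of degree at least two, or of a transcendental entire function, has a connected Julia set. Apart from the classical list of invariant Fatou components, it needs only basic complex analysis. It uses no quasiconformal surgery, no absorbing domains and no theorem on the existence of weakly repelling fixed points. Attracting basins, parabolic basins and Baker domains are treated by one argument.
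\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Newton's method looks for the zeros of an entire function $g$ by iterating the \emph{Newton map}
\[
N=N_g:=\Id-\frac{g}{g'}.
\]
A basic fact about its global behavior is that the regions where the iteration is stable are all simply connected. The purpose of this note is to derive this fact from the argument principle and normal families.

Throughout, $g$ is a polynomial of degree at least $2$ or a transcendental entire function, so $N$ is a non-constant meromorphic function on $\C$. Its finite fixed points are the zeros of $g$. A zero of order $m$ has multiplier $1-1/m$, so \emph{every finite fixed point of $N$ is attracting}.

The \emph{Fatou set} $\fat$ of $N$ is the largest open subset of $\clC$ on which the iterates $N^n$ are defined and form a normal family, and the \emph{Julia set} is $\jul=\clC\setminus\fat$. Both are completely invariant; see \cite{bergweiler} for background. If $N$ is transcendental, it is undefined at infinity. If $N$ is rational, then $g=Pe^Q$ for polynomials $P$ and $Q$, and infinity is a repelling or parabolic fixed point (see \cite[Section~2]{rs}). In all cases $\jul$ contains infinity, and hence the poles of $N$. Each component $U$ of $\fat$, or \emph{Fatou component}, is mapped into a Fatou component. Thus either $U$ is \emph{invariant}, meaning $N(U)\subset U$, or $N(U)\cap U=\emptyset$.

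The simple connectivity of these components was established in stages. Przytycki \cite{przytycki} proved it for immediate basins of roots of polynomials, and Mayer and Schleicher \cite{mayer} extended this to entire functions. Shishikura \cite{shishikura} settled the rational case by quasiconformal surgery. He showed that a rational map with disconnected Julia set has two \emph{weakly repelling} fixed points, that is, fixed points which are repelling or have multiplier $1$. The transcendental counterpart is the combined work of Bergweiler and Terglane \cite{berter}, of Fagella, Jarque and Taix\'es \cite{FJT1,FJT2}, and of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}. Together these results give the following.

\begin{thmA}
Let $g$ be a polynomial of degree at least $2$ or a transcendental entire function. Then all Fatou components of $N_g$ are simply connected. Equivalently, the Julia set of $N_g$ is connected in $\clC$.
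\end{thmA}

The closest earlier work, and the simplest proof we know of, is the direct proof for Newton maps by Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{unified}. It imports two substantial tools. One is the existence of absorbing domains in Baker domains, a main result of \cite{bfjk} which builds on Cowen's theorem \cite{cowen}. The other is a pair of theorems of Buff \cite{buff} on weakly repelling fixed points of rational-like maps, used together with Torhorst's theorem on locally connected continua.

We keep the outline of \cite{unified}: iterate a loop until it surrounds a pole, find a fixed point, and deal with invariant components first. Two observations allow us to dispense with both tools.

The first is that the multiplier of the fixed point never matters. Immediate basins of roots are unbounded, so a closed connected forward invariant set cannot surround \emph{any} fixed point, and neither can a continuum in a non-invariant Fatou component. In \cite{unified} unboundedness is used when the boundary of a domain is mapped inwards. It works equally well when the boundary is mapped outwards, and then a winding number takes the place of Buff's theorems.

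The second is that the invariant sets need not be absorbing, and that one need not know whether loops eventually become contractible. We use the tails of the forward orbit of a slightly thickened loop. Each tail is mapped into its own interior, so there is no boundary contact to analyze. If one tail surrounds a pole, then so does the next, and this leads to a contradiction whether the orbit tends to a root or to infinity.

Section~\ref{sec:back} contains three short lemmas, variants of known facts which we prove in full, and Proposition~\ref{prop:holes}, which expresses the first observation. The Main Theorem is deduced in Section~\ref{sec:proof}.

\section{Background and preliminary results}\label{sec:back}

If $N$ has degree one, it is an affine contraction or a translation, so $\fat=\C$ and there is nothing to prove. We exclude this case from now on.

\subsection{Fatou components of Newton maps}

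Beyond the basic facts recalled above, we quote just one result from iteration theory.

\begin{thm}[\bf Classification of invariant components {\cite[Theorem 6]{bergweiler}}]\label{thm:class}
Let $f$ be a rational map of degree at least $2$ or a transcendental meromorphic (possibly entire) function, and let $U$ be an invariant Fatou component of $f$. Then either $f|_U$ is conformally conjugate to an irrational rotation of a disc or an annulus, or $f^n\to\zeta$ locally uniformly in $U$. In the latter case $\zeta$ is an attracting fixed point in $U$, a fixed point of multiplier $1$ in $\bd U$, or the essential singularity $\infty$.
\end{thm}

The \emph{immediate basin} of a finite fixed point of $N$ is the Fatou component containing it. It is invariant. The next lemma and its method of proof are due to Przytycki \cite{przytycki} and to Mayer and Schleicher \cite{mayer}; see also \cite[Proposition~3]{unified}.

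\begin{lem}[\bf Immediate basins are unbounded]\label{lem:unbounded}
The immediate basin $A$ of any finite fixed point $\xi$ of $N$ is unbounded.
\end{lem}

\begin{proof}
Suppose that $A$ is bounded. As $N(\bd A)\subset\overline A\cap\jul=\bd A$, the map $N\colon A\to A$ is proper, and it has finitely many critical points. Their forward orbits converge to $\xi$, so together with $\xi$ they form a countable compact set $S\subset A$ with $N(S)\subset S$. The map $N\colon A\setminus N^{-1}(S)\to A\setminus S$ is a covering.

Choose $b\in A\setminus N^{-1}(S)$ and a simply connected domain $V\subset A\setminus S$ containing $b$ and $a:=N(b)$. There are holomorphic maps $h_n\colon V\to A\setminus S$ with
\[
N^n\circ h_n=\Id \qquad\text{and}\qquad N(h_n(b))=h_n(a).
\]
Indeed, take $h_0=\Id$, and let $h_{n+1}$ be the lift of $h_n$ under the covering with $h_{n+1}(a)=h_n(b)$.

The $h_n$ are uniformly bounded, so a subsequence $h_{n_j}$ converges to a holomorphic map $h\colon V\to\overline A$. If $h(v)\in A$ for some $v\in V$, then $v=N^{n_j}(h_{n_j}(v))\to\xi$, which is false because $\xi\notin V$. So $h(V)$ lies in $\bd A$, which has empty interior, and $h$ is a constant $c\in\bd A\subset\jul$. The second identity gives $N(c)=c$. But the finite fixed points of $N$ lie in $\fat$.
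\end{proof}

\subsection{Curves, holes and fixed points}

Let $X$ be a closed connected subset of $\C$, possibly unbounded. We write $\inter X$ for its topological interior. A \emph{hole} of $X$ is a bounded component $\Omega$ of $\C\setminus X$, and $X$ \emph{surrounds} any point or set contained in one of its holes. Clearly $\bd\Omega\subset\bd X\subset X$. Holes are simply connected, since $X$ lies outside every Jordan curve in $\Omega$. We shall also use the following consequence of the open mapping theorem: if $D$ is a bounded domain and $f$ is non-constant and meromorphic near $\overline D$, then
\begin{equation}\label{eq:open}
f(D)\text{ is open in }\clC\qquad\text{and}\qquad \bd f(D)\subset f(\bd D).
\end{equation}

A multiply connected Fatou component contains a Jordan curve surrounding a point of $\jul$. The next lemma describes the images of such a curve. Alternative (a) is that of \cite[Lemma~4]{unified}. Alternative (b), which goes back to Baker \cite{baker}, lets us avoid the density of prepoles and include Newton maps without poles, such as $z+e^{-z}$.

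\begin{lem}[\bf Images of a loop]\label{lem:loop}
Let $\gamma$ be a Jordan curve in a Fatou component $U$ which surrounds a point of $\jul$, and set $\gamma_n:=N^n(\gamma)$. Then
\begin{enumerate}[\rm (a)]
\item some $\gamma_n$ surrounds a pole of $N$, or
\item every disc in $\C$ is surrounded by $\gamma_n$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the hole of $\gamma$ and suppose that (a) fails. If $N^n$ is holomorphic near $\overline D$, then by \eqref{eq:open} the bounded set $N^n(\overline D)$ lies in the union of $\gamma_n$ and its holes. It therefore contains no pole. By induction, all iterates are holomorphic near $\overline D$.

Since $D$ meets $\jul$, there is a sequence $f_j=N^{n_j}$, $n_j\to\infty$, no subsequence of which converges locally uniformly in $D$, even to $\infty$. We may assume that it converges locally uniformly in $U$, to a holomorphic function or to $\infty$. In the first case it would be uniformly bounded on $\gamma$, hence on $D$, and so normal in $D$. Thus $r_j:=\min_\gamma|f_j|\to\infty$. For all large $j$ the function $f_j$ has a zero in $D$, since otherwise the minimum principle would give a subsequence tending to $\infty$ in $D$. Hence $0$ lies in a hole of $\gamma_{n_j}$, and this hole contains $\{|z|<r_j\}$.
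\end{proof}

All our fixed points come from the following standard index computation. Case (a) is close to \cite[Proposition~11]{unified}. For case (b) compare Goldberg and Milnor \cite[Lemma~3.7]{gm}, and R\"uckert and Schleicher \cite[Section~4]{rs}, where the same homotopy appears.

\begin{lem}[\bf Existence of a fixed point]\label{lem:fixed}
Let $D\subset\C$ be a bounded domain whose boundary is an analytic Jordan curve containing no pole of $N$. Suppose that
\begin{enumerate}[\rm (a)]
\item $N(\bd D)\subset\overline D$, or
\item $N(\bd D)\cap D=\emptyset$ and $N(D)\cap D\neq\emptyset$.
\end{enumerate}
Then $N$ has a fixed point in $\overline D$.
\end{lem}

\begin{proof}
Suppose not. By the argument principle, the winding number of $N(z)-z$ about $0$ along $\bd D$ is $-m$, where $m\geq0$ counts the poles of $N$ in $D$ with multiplicity.

Fix $a\in D$, with $a\in N(D)$ in case (b). A Riemann map $\varphi\colon\D\to D$ with $\varphi(0)=a$ extends to a homeomorphism of the closures. For $z\in\overline D$ and $0\leq t\leq1$ put $H_t(z):=\varphi(t\varphi^{-1}(z))$. Then $H_0\equiv a$, $H_1=\Id$, and $H_t(\overline D)\subset D$ for $t<1$.

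In case (a), the homotopy $H_t(N(z))-z$ has no zeros on $\bd D$. At $t=0$ it equals $a-z$, which has winding number $1\neq-m$.

In case (b), the homotopy $N(z)-H_t(z)$ has no zeros on $\bd D$. At $t=0$ it equals $N(z)-a$, which has $m$ poles and at least one zero in $D$, and hence winding number greater than $-m$. Either way we have a contradiction.
\end{proof}

The following proposition is the main tool of the proof.

\begin{prop}[\bf Holes are mapped off themselves]\label{prop:holes}
Let $X\subset\fat$ be connected and closed in $\C$. Assume that $X$ lies in a non-invariant Fatou component, or that $N(X)\subset\inter X$. Then for every hole $\Omega$ of $X$:
\begin{enumerate}[\rm (a)]
\item both $N(X)$ and $N(\Omega)$ are disjoint from $\Omega$;
\item if $\Omega$ contains a pole of $N$, then every domain $\Omega'$ with $\Omega\subset\Omega'\subset\C\setminus N(X)$ is bounded.
\end{enumerate}
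\end{prop}

\begin{proof}
First, $\Omega$ contains no fixed point $\xi$. Otherwise, by Lemma~\ref{lem:unbounded}, the immediate basin of $\xi$ would contain a point $x\in\bd\Omega\subset X$. This is impossible if $X$ lies in a non-invariant component. It is also impossible if $N(X)\subset X$, since then the orbit of $x$ stays in the closed set $X$ and cannot converge to $\xi$.

Under either assumption the connected set $N(X)$ misses $\bd\Omega$. So if (a) fails, then either $N(X)\subset\Omega$, or else $N(X)\cap\overline\Omega=\emptyset$ and $\Omega$ contains a point $z_0$ together with $N(z_0)$. Choose a compact neighborhood $W\subset\fat$ of $\bd\Omega$ with $N(W)\subset\Omega$ in the first case and $N(W)\cap\Omega=\emptyset$ in the second. Let $D$ be the image of $\{|u|<r\}$ under a Riemann map $\D\to\Omega$. For $r<1$ close to $1$ we have $\bd D\subset W$, and $D$ contains $N(W)$ in the first case and $z_0,N(z_0)$ in the second. Lemma~\ref{lem:fixed} gives a fixed point in $\overline D\subset\Omega$. This contradiction proves (a).

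If $\Omega$ contains a pole, then by \eqref{eq:open} the set $N(\Omega)$ is an open neighborhood of $\infty$ with boundary in $N(X)$. An unbounded domain $\Omega'$ as in (b) would meet $N(\Omega)$ and miss its boundary. Then $\Omega\subset\Omega'\subset N(\Omega)$, contrary to (a).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

A compact subset of $\clC$ is connected if and only if all components of its complement are simply connected. So it suffices to prove Theorems~\ref{thm:invariant} and~\ref{thm:other} below.

\subsection{Invariant Fatou components}

Here we apply Proposition~\ref{prop:holes} to sets which are mapped into their own interior.

\begin{thm}[\bf Invariant components]\label{thm:invariant}
Every invariant Fatou component $U$ of $N$ is simply connected.
\end{thm}

\begin{proof}
Suppose that $U$ is multiply connected. If $N|_U$ is conjugate to a rotation of an annulus, then $U$ contains an invariant analytic Jordan curve. By Lemma~\ref{lem:fixed}(a) there is a fixed point on or inside this curve. Its immediate basin is unbounded, so it meets the curve and equals $U$, which is absurd. As all finite fixed points are attracting, Theorem~\ref{thm:class} now shows that $N^n\to\zeta$ locally uniformly in $U$, where $\zeta$ is either $\infty$ or a fixed point in $U$.

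Take a Jordan curve $\gamma\subset U$ surrounding a point of $\jul$, and put $\gamma_k:=N^k(\gamma)$. Let $C\subset U$ be a continuum containing $\gamma_0\cup\gamma_1$, and also $\zeta$ if $\zeta\neq\infty$. Fix $0<\varepsilon<\dist(C,\C\setminus U)$ and define, for $k,n\geq0$,
\[
C_k:=\{z:\dist(z,C)\leq(1-2^{-k})\varepsilon\},\qquad X_n:=\bigcup_{k\geq n}N^k(C_k)\subset U.
\]
The continuum $N^k(C_k)$ contains $\gamma_k\cup\gamma_{k+1}$, so $X_n$ is connected. All $C_k$ lie in one compact subset of $U$, so the continua $N^k(C_k)$ tend uniformly to $\zeta$. They contain $\zeta$ if it is finite, and hence $X_n$ is closed in $\C$. Finally, since $C_k\subset\inter C_{k+1}$ and $N^{k+1}$ is open,
\[
N(X_n)\subset\inter X_{n+1}\subset\inter X_n.
\]
Thus Proposition~\ref{prop:holes} applies to every $X_n$.

We claim that some point $p\in\jul\cap\C$ is surrounded by all the $X_n$. If Lemma~\ref{lem:loop}(b) holds, any $p\in\jul\cap\C$ will do, because $X_n\supset\gamma_k$ for all $k\geq n$. Otherwise, by Lemma~\ref{lem:loop}(a), $X_0$ surrounds a pole $p$. In both cases let $\Omega_n$ be the component of $\C\setminus X_n$ containing $p$, so that
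\[
\Omega_n\subset\Omega_{n+1}\subset\C\setminus N(X_n).
\]
In the second case $\Omega_0$ is bounded, and Proposition~\ref{prop:holes}(b) shows inductively that every $\Omega_n$ is bounded. This proves the claim.

If $\zeta\neq\infty$, then for large $n$ the set $X_n$ lies in a disc about $\zeta$ of radius less than $|p-\zeta|$, so it does not surround $p$. This contradicts the claim. If $\zeta=\infty$, fix $z_0\in U$ and a disc containing $p$, $z_0$ and $N(z_0)$. For large $n$ this disc misses $X_n$, so it lies in the hole $\Omega_n$. Then $N(\Omega_n)$ meets $\Omega_n$, contrary to Proposition~\ref{prop:holes}(a).
\end{proof}

\subsection{Components of higher period, preperiodic components and wandering domains}

These need not be distinguished, since all that matters is that they are disjoint from their images. As in \cite{unified}, we follow a loop around a pole for two more steps.

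\begin{thm}[\bf Non-invariant components]\label{thm:other}
Every non-invariant Fatou component $U$ of $N$ is simply connected.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:invariant}, a continuum in $\fat$ which surrounds a point of $\jul$ lies in a non-invariant component. So Proposition~\ref{prop:holes} applies to every such continuum.

Suppose that a Jordan curve $\gamma\subset U$ surrounds a point of $\jul$. Take a disc containing this point, a point $z_0\in U$ and $N(z_0)$. By Proposition~\ref{prop:holes}(a), no curve $N^n(\gamma)$ surrounds this disc. Hence, by Lemma~\ref{lem:loop}, some $X=N^n(\gamma)$ has a hole $\Omega$ containing a pole $p$.

The continuum $N(X)$ misses $X$, which lies in a non-invariant component, and it misses $\Omega$ by Proposition~\ref{prop:holes}(a). So the connected set $X\cup\Omega$ lies in one component $\Omega'$ of $\C\setminus N(X)$, and $\Omega'$ is bounded by Proposition~\ref{prop:holes}(b). Thus $N(X)$ surrounds $p$ as well, and Proposition~\ref{prop:holes}(a), applied to $N(X)$, gives $N(\Omega')\cap\Omega'=\emptyset$. But the open set $N(\Omega')$ contains $N(X)\supset\bd\Omega'$, so it meets $\Omega'$. This contradiction completes the proof of the theorem, and of the Main Theorem.
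\end{proof}

\end{document}
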